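\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Parabolic ideals and generalized Calogero-Moser systems from one restriction formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the values of Dunkl operators on an intersection of mirrors of a finite reflection group. The terms which look singular there combine into a single directional derivative. From this formula we obtain short proofs of Feigin's criterion for the invariance of a parabolic ideal under the rational Cherednik algebra, and of his theorem that the corresponding generalized Calogero-Moser operator is quantum integrable. The criterion becomes a tangency condition, and the integrals are given by a recursion. The argument also classifies all invariant radical ideals, for both real and complex reflection groups.
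\end{abstract}

\section{Introduction}

Olshanetsky and Perelomov attached a Calogero-Moser (CM) operator to each finite Coxeter group $W$ \cite{OP}. Heckman obtained its quantum integrals by applying invariant polynomials in the Dunkl operators \cite{Dunkl} to invariant functions \cite{Heckman}. Integrable CM operators for configurations other than root systems were found by Chalykh, Feigin and Veselov \cite{CFV} and by Sergeev and Veselov \cite{SV1}.

Feigin derived many such operators from the rational Cherednik algebra $H_c$ \cite{F}. His main result has two parts. Let $\pi$ be an intersection of mirrors. The first part \cite[Theorem 1]{F} tells when the polynomials vanishing on the $W$-orbit of $\pi$ form an $H_c$-module. The second part \cite[Theorem 5]{F} says that in this case the projection of the root system to $\pi$ defines a quantum integrable system.

In \cite{F} the first part is proved by expanding a polynomial in the equations of $\pi$ and comparing coefficients. For the second part this analysis is carried over to analytic germs along the orbit of $\pi$. Then the explicit formula for the Dunkl Laplacian is applied to an extension of a germ which is constant in the normal directions. The recent treatment of the spin case by Feigin, Vasilev and Vrabec follows the same route \cite{FVV}. Sufficiency in the first part also follows from a lemma of Berkesch Zamaere, Griffeth and Sam, which produces submodules from those of a parabolic subgroup \cite{BGS} (see also \cite{Gr}). A different approach to integrability, through locus conditions and shift operators, is due to Berest and Chalykh \cite{BC}.

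In this paper both parts are read off from one formula, Lemma \ref{lem}. It rests on the familiar fact that a difference quotient becomes a derivative on the mirror (see, e.g., \cite{Ro}). For polynomials vanishing on the orbit of $\pi$ it is a coordinate-free form of the calculation in \cite{F}. The simplification comes from stating it for arbitrary functions. It then expresses the restricted Dunkl operators in terms of data on $\pi$, so independence of the extension needs no separate proof. One recursion shows that the integrals are differential operators, gives their highest terms, and computes the Hamiltonian. We use no action of $H_c$ on germs along the orbit, no special extension, and no formula for the Dunkl Laplacian. As in \cite{Heckman, F}, the integrals commute because the Dunkl operators do. This is the only theorem about Dunkl operators that we quote.

Section \ref{s2} contains the formula and the invariance criterion. There we also classify invariant radical ideals, without the results on supports of modules \cite{Gi, BE} on which \cite{F} relies. Integrability is proved in Section \ref{s3}. Section \ref{s4} deals with complex reflection groups.

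\section{Invariant parabolic ideals}\label{s2}

Let $W$ be a finite real reflection group acting in $V=\C^N$ with the standard bilinear form $(\cdot,\cdot)$. Let $\R=\R_+\sqcup(-\R_+)$ be its root system, and let $c$ be a $W$-invariant function on $\R$. Put $\a^\vee=2\a/(\a,\a)$, so that $s_\a x=x-(\a,x)\a^\vee$. The Dunkl operators
$$
\nabla_\xi=\p_\xi-\sum_{\a\in\R_+}\frac{c_\a(\a,\xi)}{(\a,x)}(1-s_\a),\qquad \xi\in V,
$$
act on $\C[x]=\C[x_1,\dots,x_N]$. They also act on holomorphic functions on any $W$-stable open set, since $f-s_\a f$ vanishes on the mirror $(\a,x)=0$. Clearly $w\nabla_\xi w^{-1}=\nabla_{w\xi}$ for $w\in W$. The algebra $H_c$ is generated by these operators, $W$ and $\C[x]$ \cite{EG}.

Let $\pi$ be an intersection of mirrors, possibly $V$ itself, and let $\hat u$ be the orthogonal projection of $u\in V$ to $\pi$. The mirror of $\a$ contains $\pi$ exactly when $\hat\a=0$. A point of $\pi$ is called {\it generic} if it lies on no other mirror. Define the linear map
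$$
A_\pi=1-\sum_{\a\in\R_+,\ \hat\a=0}c_\a(1-s_\a)\colon\ V\to V .
$$
It is the identity on $\pi$ and it preserves $\pi^\perp$.

\begin{lemma}\label{lem}
Let $f$ be holomorphic on a $W$-stable open set, and let $y$ be a generic point of $\pi$ in this set. Then
\begin{equation}\label{key}
\nabla_\xi f(y)=\p_{A_\pi\xi}f(y)-\sum_{\a\in\R_+,\ \hat\a\ne0}\frac{c_\a(\a,\xi)}{(\hat\a,y)}\bigl(f(y)-f(s_\a y)\bigr).
\end{equation}
\end{lemma}
{\bf Proof.} If $\hat\a=0$, then $(\a,y)=0$, and
$$
\lim_{x\to y}\ (\a,\xi)\,\frac{f(x)-f\bigl(x-(\a,x)\a^\vee\bigr)}{(\a,x)}=(\a,\xi)\,\p_{\a^\vee}f(y)=\p_{(1-s_\a)\xi}f(y).
$$
These terms combine with $\p_\xi f(y)$ into $\p_{A_\pi\xi}f(y)$. In the other terms $(\a,y)=(\hat\a,y)\ne0$. \hfill$\square$

\medskip

Now let $\pi$ be the intersection of the mirrors of a set of simple roots, and let $\Gamma_0$ be the Coxeter graph of this set. Denote by $V_1,\dots,V_k$ the spans of the roots in the connected components of $\Gamma_0$. The {\it parabolic ideal} $I_\pi\subset\C[x]$ consists of the polynomials vanishing on $\bigcup_{w\in W}w(\pi)$.

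\begin{theorem}[{\cite[Theorem 1]{F}}]\label{t1}
The ideal $I_\pi$ is $H_c$-invariant if and only if
\begin{equation}\label{cond}
A_\pi\xi=\hat\xi\quad\mbox{for all }\xi\in V,
\end{equation}
that is, if and only if for $i=1,\dots,k$
\begin{equation}\label{cond2}
\sum_{\a\in\R\cap V_i}\frac{c_\a(\a,u)(\a,v)}{(\a,\a)}=(u,v)\quad\mbox{for all }u,v\in V_i .
\end{equation}
\end{theorem}
{\bf Proof.} By $W$-equivariance, invariance means that $\nabla_\xi f|_\pi=0$ for all $f\in I_\pi$ and $\xi\in V$. For such $f$ the sum in (\ref{key}) is zero, so
$$
\nabla_\xi f|_\pi=\p_{A_\pi\xi}f|_\pi .
$$
If $v\in\pi$, then $\p_vf|_\pi=0$ for all $f\in I_\pi$. If $v\notin\pi$, take $f=\ell g\in I_\pi$, where $\ell$ is a linear form with $\ell|_\pi=0$, $\ell(v)=1$, and $g$ vanishes on the planes $w(\pi)\ne\pi$ but not on $\pi$. Then $\p_vf|_\pi=g|_\pi\ne0$. So $I_\pi$ is invariant exactly when $A_\pi V\subset\pi$, which is (\ref{cond}).

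Finally, (\ref{cond}) says that $A_\pi$ vanishes on $\pi^\perp$. This space is the orthogonal sum of the $V_i$, and each root in it lies in some $V_i$ \cite[Sections 1.10, 2.2]{Hu}. So $A_\pi$ preserves $V_i$, and $(A_\pi u,v)$ is the difference of the right and left sides of (\ref{cond2}). \hfill$\square$

\medskip

The same reasoning applies when the zero set of the ideal is not known in advance to be a union of planes. By the Nullstellensatz, an $H_c$-invariant radical ideal is the ideal $I(D)$ of a $W$-stable algebraic set $D\subset V$.

\begin{theorem}[{cf. \cite[Theorem 4]{F}}]\label{t2}
Let $D\subset V$ be a $W$-stable algebraic set. Then $I(D)$ is $H_c$-invariant if and only if every irreducible component of $D$ is an intersection of mirrors satisfying (\ref{cond}).
\end{theorem}
{\bf Proof.} Let $Z$ be a component, and let $\pi$ be the intersection of the mirrors containing $Z$. The points $y\in Z$ which are non-singular on $D$ and generic in $\pi$ are dense in $Z$. At such a point the tangent space
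$$
T_yD=\{v\in V\mid \p_vf(y)=0\ \mbox{ for all } f\in I(D)\}
$$
has dimension $\dim Z$. By (\ref{key}), all $\nabla_\xi f$ with $f\in I(D)$ vanish at $y$ exactly when $A_\pi V\subset T_yD$. In this case
$$
Z\subset\pi\subset A_\pi V\subset T_yD,
$$
and comparison of dimensions gives $Z=\pi=A_\pi V$. Conversely, these equalities give $A_\pi V=T_yD$ at all such $y$. \hfill$\square$

\section{Restricted Calogero-Moser systems}\label{s3}

Let $y_1,\dots,y_n$ be orthonormal coordinates on $\pi$, where $n\ge1$. By an {\it invariant function} we mean a $W$-invariant holomorphic function on a $W$-stable open subset of $V$. Differential operators on $\pi$ will have rational coefficients, regular at generic points, and identities on $\pi$ are understood at these points.

Dunkl's theorem states that $\nabla_\xi\nabla_\eta=\nabla_\eta\nabla_\xi$ as differential-reflection operators \cite{Dunkl}. So $q(\nabla)=q(\nabla_{e_1},\dots,\nabla_{e_N})$ is defined for $q\in\C[x]$, where $e_i$ is the standard basis, and $w\,q(\nabla)\,w^{-1}=(wq)(\nabla)$.

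\begin{theorem}[{\cite[Theorem 5]{F}}]\label{t3}
Suppose that $I_\pi$ is $H_c$-invariant. Then for each $q\in\C[x]$ there is a unique differential operator $L_q$ on $\pi$ such that
\begin{equation}\label{res}
\bigl(q(\nabla)f\bigr)|_\pi=L_q(f|_\pi)\quad\mbox{for all invariant functions } f .
\end{equation}
The operators $L_\sigma$ with $\sigma\in\C[x]^W$ pairwise commute, and
\begin{equation}\label{CM}
L_{(x,x)}=\Delta_y-\sum_{\a\in\R_+,\ \hat\a\ne0}\frac{2c_\a}{(\hat\a,y)}\,\p_{\hat\a},\qquad \Delta_y=\sum_{j=1}^n\frac{\p^2}{\p y_j^2}.
\end{equation}
Among them there are $n$ algebraically independent operators, one of which is (\ref{CM}). Thus (\ref{CM}) is quantum integrable.
\end{theorem}

In \cite{F} the operator $\sigma(\nabla)^{Res_\pi}$ is defined by extending a germ on $\pi$ to an invariant function, applying $\sigma(\nabla)$ and restricting. By (\ref{res}) the result is independent of the extension, and $\sigma(\nabla)^{Res_\pi}=L_\sigma$.

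\medskip\noindent
{\bf Proof.} {\it Uniqueness.} Every $p\in\C[x]$ is a root of $\prod_{w\in W}(t-wp)$, so the restrictions of invariant polynomials to $\pi$ have transcendence degree $n$. Choose homogeneous invariants $\sigma_1=(x,x),\sigma_2,\dots,\sigma_n$ with algebraically independent restrictions. By the Jacobian criterion these restrictions are local coordinates near some generic point of $\pi$. A differential operator is determined by its action on polynomials in local coordinates, so (\ref{res}) determines $L_q$.

{\it Existence.} We use induction on the degree, starting from $L_1=1$. Write $\xi$ also for the linear form $(\xi,x)$. If $f$ is invariant, then $s_\a\,q(\nabla)f=(s_\a q)(\nabla)f$. Apply Lemma \ref{lem} to the function $q(\nabla)f$. By Theorem \ref{t1} the vector $A_\pi\xi=\hat\xi$ is tangent to $\pi$. Hence (\ref{res}) holds for the product $\xi q$ with
\begin{equation}\label{rec}
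L_{\xi q}=\p_{\hat\xi}\,L_q-\sum_{\a\in\R_+,\ \hat\a\ne0}\frac{c_\a(\a,\xi)}{(\hat\a,y)}\,(L_q-L_{s_\a q}).
\end{equation}
By linearity $L_q$ exists for all $q$. The same induction shows that if $q$ is homogeneous of degree $d$, then $L_q$ equals $q|_\pi(\p_y)$ plus terms of order less than $d$.

{\it The Hamiltonian.} Formula (\ref{rec}) gives $L_\xi=\p_{\hat\xi}$, so that $L_\xi-L_{s_\a\xi}=(\a^\vee,\xi)\p_{\hat\a}$. Now put $\xi=q=e_i$ in (\ref{rec}) and sum over $i$. Since $\sum_i\p_{\hat e_i}^2=\Delta_y$ and $\sum_i(\a,e_i)(\a^\vee,e_i)=2$, we get (\ref{CM}).

{\it Integrability.} Let $\sigma,\tau\in\C[x]^W$. If $f$ is invariant, then so is $\tau(\nabla)f$, and
$$
L_\sigma L_\tau(f|_\pi)=\bigl(\sigma(\nabla)\tau(\nabla)f\bigr)|_\pi=L_{\sigma\tau}(f|_\pi).
$$
By uniqueness $L_\sigma L_\tau=L_{\sigma\tau}=L_\tau L_\sigma$. The operators $L_{\sigma_1},\dots,L_{\sigma_n}$ are algebraically independent because their highest terms $\sigma_i|_\pi(\p_y)$ are. \hfill$\square$

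\begin{remark}
For the classical series, Sergeev and Veselov defined integrals by recursions of the same kind as (\ref{rec}) \cite{SV1}, and later related them to Dunkl operators in infinitely many variables \cite{SV2}. Here the recursion is obtained for every $W$ directly from (\ref{key}).
\end{remark}

\section{Invariant parabolic ideals for complex reflection groups}\label{s4}

Let $W\subset GL(V)$ be a finite complex reflection group, acting on functions by $(wf)(x)=f(w^{-1}x)$. Let $a$ be a conjugation invariant function on its reflections, and let $\a_s\in V^*$ define the mirror of a reflection $s$. The Dunkl operators \cite{DO} are
$$
\nabla_\xi=\p_\xi-\sum_s a_s\frac{\a_s(\xi)}{\a_s(x)}(1-s).
$$

Let $\pi$ be an intersection of mirrors. As in \cite[Section 7]{F}, decompose its pointwise stabilizer into irreducible reflection groups, $W_0=W_1\times\dots\times W_k$, with $V=\pi\oplus V_1\oplus\dots\oplus V_k$. The central element $\sum_{s\in W_i}a_s(1-s)$ of $\C W_i$ acts on $V_i^*$ by a scalar $h_i$, the generalized Coxeter number of $W_i$.

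\begin{theorem}[{\cite[Theorem 11]{F}}]\label{t4}
The ideal $I_\pi$ is invariant under the Dunkl operators if and only if $h_1=\dots=h_k=1$. The ideal of a $W$-stable algebraic set is invariant if and only if all its components are intersections of mirrors with this property.
\end{theorem}
{\bf Proof.} Write $s^{-1}x=x-\a_s(x)v_s$ with $v_s\in V$. The limit in the proof of Lemma \ref{lem} is now $\a_s(\xi)\p_{v_s}f(y)=\p_{(1-s^{-1})\xi}f(y)$. So if $f$ vanishes on the orbit of a generic point $y\in\pi$, then
$$
\nabla_\xi f(y)=\p_{A_\pi\xi}f(y),\qquad A_\pi=1-\sum_{s\in W_0}a_s(1-s^{-1}).
$$
The map $A_\pi$ is the identity on $\pi$. Its transpose acts on $V_i^*$ by $1-h_i$. Thus $A_\pi V\supset\pi$, with equality exactly when all $h_i=1$. The first paragraph of the proof of Theorem \ref{t1} and the proof of Theorem \ref{t2} now apply unchanged. \hfill$\square$

\section*{Concluding Remarks}

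Condition (\ref{cond}) enters both halves of Feigin's result in the same way: it makes the derivative in (\ref{key}) tangent to $\pi$. For functions vanishing on the orbit of $\pi$ this gives invariance of the ideal, and for the functions $q(\nabla)f$ it closes the recursion (\ref{rec}). We have not revisited the explicit lists of restricted systems in \cite{F}, their potential form, or the systems with a quadratic potential.

\end{document}
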